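\documentclass[aps,prd,nofootinbib,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{The complete symmetry algebra of the $\mathbb{C}^N$-Smorodinsky-Winternitz system\\ in a constant magnetic field, and its quaternionic and octonionic analogs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all constants of motion of the $\mathbb{C}^N$-Smorodinsky-Winternitz system in a constant magnetic field that are polynomial in the momenta, and all differential operators that commute with its quantum Hamiltonian. The order is not restricted, and the field strength, frequency and singular coupling may differ from plane to plane. In the isotropic case with nonzero couplings we prove that the known first- and second-order integrals generate the whole symmetry algebra, and we give a basis and a complete set of relations. The method extends to projective spaces. We construct Rosochatius systems on $\mathbb{HP}^N$ in an instanton field and on the Cayley plane $\mathbb{OP}^2$, and prove that they have exactly $7N$ and $28$ functionally independent constants of motion, respectively.
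\end{abstract}

\maketitle

\section{Introduction}

An integrable system is {\sl superintegrable} when its functionally independent constants of motion outnumber its degrees of freedom. By its {\sl full symmetry algebra} we mean the algebra of all constants of motion that are polynomial in the momenta or, in quantum mechanics, of all differential operators commuting with the Hamiltonian. A basic example is the Smorodinsky-Winternitz system \cite{sw,evans},
\be\label{SWR}
H=\frac12\sum_{a=1}^N\Big(p_a^2+\frac{g_a^2}{x_a^2}+\omega^2x_a^2\Big),\qquad \{p_a,x_b\}=\delta_{ab}.
\ee
It has $2N-1$ independent second-order integrals, and these generate a quadratic algebra containing the higher-rank Racah algebra \cite{lmz,chmz}.

Shmavonyan \cite{shm} introduced a complex version interacting with a constant magnetic field. We write it with independent parameters in each plane,
\be\label{Ham}
\mathcal{H}=\sum_{a=1}^N I_a,\qquad I_a=\pi_a\bar\pi_a+\frac{g_a^2}{z^a\bar z^a}+\omega_a^2z^a\bar z^a,\qquad
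\{\pi_a,z^b\}=\delta_{ab},\quad \{\pi_a,\bar\pi_b\}=\imath B_a\delta_{ab}.
\ee
For $B_a=B$ and $\omega_a=\omega$ he found $3N-1$ independent integrals and computed their Poisson brackets. He also proposed to look for analogs on $\mathbb{CP}^N$ and, with an instanton field, on $\mathbb{HP}^N$. The $\mathbb{CP}^N$-Rosochatius system, again with $3N-1$ integrals, was constructed in \cite{ins}. Its supersymmetric extension and its Kustaanheimo-Stiefel transformation were studied in \cite{inss,kmns}. On $\mathbb{HP}^N$ the closest result known to us is the superintegrable oscillator of \cite{bkny}.

These works start from a list of integrals and compute their brackets. They leave open whether the list generates all integrals. Integrals of low order have been analyzed for two-dimensional systems without magnetic field \cite{kkm}, but we know of no result for \eqref{Ham} that covers every order. Unexpected integrals do occur in such models: the quantum system \eqref{SWR} acquires additional third-order ones at $g_a^2=2\hbar^2$ \cite{gravel}.

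Here we settle this question and construct the analogs on the remaining projective spaces.
\begin{itemize}
\item We find the full classical and quantum symmetry algebra of \eqref{Ham} for all real parameters with $\omega_a^2+B_a^2/4>0$, and the exact number of independent integrals. For the system of \cite{shm} with $g_a\ne0$ there are no additional integrals of any order, at any value of the couplings.
\item We construct the $\mathbb{HP}^N$-Rosochatius system in an instanton field and show that it has exactly $7N$ independent integrals. We find generators of its full symmetry algebra, and of that of the $\mathbb{CP}^N$ system.
\item We construct the corresponding system on $\mathbb{OP}^2$, where no Hopf reduction is available. It has exactly $28$ independent integrals.
\end{itemize}

Several of our tools are known. The description of the second-order integrals by commuting copies of $sl(2)$ and classical invariant theory is standard \cite{racah,cgpv}. Integrals built from ladder variables go back to \cite{evans} and, for unequal frequencies, to \cite{rtw,ev}. Bounding the number of integrals by the dimension of orbit closures is also standard. Our completeness proof uses the nilpotency of the bracket with a coordinate function, as in the bispectral problem \cite{dg}, and then classifies $sl(2)$-finite operators, in the spirit of Kostant's problem \cite{joseph}. Related restrictions on commutants of inverse-square potentials appear in \cite{taniguchi}.

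{\sl Section 2} proves a completeness theorem for Smorodinsky-Winternitz systems whose couplings are dynamical angular variables.

{\sl Section 3} applies it to the classical and quantum systems on $\mathbb{C}^N$.

{\sl Section 4} treats the complex, quaternionic and octonionic projective spaces.

{\sl Section 5} lists what remains open.

\section{Smorodinsky-Winternitz system on $\mathbb{R}_+^N\times Y$}

All the systems below have radial variables $x_a>0$, with momenta $p_a$, and angular variables on a closed connected manifold $Y$. The angular phase space $\mathcal{Y}$ is $T^*Y$, possibly coupled to a gauge field and an isospin.

A classical {\sl observable} is a complex function, polynomial in the momenta and the isospin, whose coefficients are arbitrary smooth functions on $\mathbb{R}_+^N\times Y$. A quantum observable is a differential operator with such coefficients, acting on sections of a Hermitian bundle pulled back from $Y$. In the quantum case we set $\hbar=1$ and $\{F,G\}=\imath[F,G]$. An observable is {\sl angular} if it involves neither $x$ nor $p$.

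We are given $N$ commuting angular observables $\ell_a^2$ with the following property.
\begin{itemize}
\item[(C)] Classically, $\ell_a^2\ge0$, its level sets are nowhere dense, and the flow of $\ell_a$ is $2\pi$-periodic where $\ell_a>0$.
\item[(Q)] Quantum-mechanically, $\ell_a^2$ is a symmetric second-order operator whose principal symbol is scalar and nonzero on a dense set. The sum $\sum_a\ell_a^2$ is elliptic, and the eigenvalues of each $\ell_a^2$ are squares of integers.
\end{itemize}
Let $\mathcal{C}$ be the algebra of angular observables that commute with all $\ell_a^2$. Put
\be\label{KDP}
\lambda_a=\ell_a^2+4g_a^2,\qquad K_a=x_a^2,\qquad D_a=x_ap_a,\qquad P_a=p_a^2+\frac{\lambda_a}{x_a^2}.
\ee
The quantum versions are $D_a=-\imath(x_a\partial_a+1)$ and $P_a=-\partial_a^2-x_a^{-1}\partial_a+\lambda_a/x_a^2$. In both cases we get $N$ commuting copies of $sl(2)$,
\be\label{sl2}
\{D_a,K_a\}=2K_a,\qquad \{D_a,P_a\}=-2P_a,\qquad \{P_a,K_a\}=4D_a,
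\ee
all of which commute with $\mathcal{C}$. The Hamiltonian is
\be\label{Hgen}
\mathcal{H}=\sum_aJ_a+h,\qquad J_a=\frac12(P_a+\Omega_a^2K_a),\qquad \Omega_a>0,\quad h\in\mathcal{C}.
\ee

\begin{theorem}
Let all $g_a\neq0$. Every classical or quantum observable that commutes with \eqref{Hgen} is a polynomial in $K_a,D_a,P_a$ with coefficients in $\mathcal{C}$.
\end{theorem}

The proof has three steps. The first two hold for all $g_a$. Let $F$ commute with $\mathcal{H}$ and have order $n$ in the momenta.

{\sl Step 1: $F$ generates a finite-dimensional representation of $sl(2)^N$.}
The enveloping algebra $U_a$ of the $a$-th copy of $sl(2)$ acts on observables by iterated brackets, which we denote by $u\cdot F$. The bracket with $K_a$ lowers the order, so $K_a^{n+1}\cdot F=0$. Since $\mathcal{H}-J_a$ commutes with the $a$-th copy,
\be
\{\mathcal{H},u\cdot F\}=[J_a,u]\cdot F,\qquad u\in U_a .
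\ee
Hence the annihilator of $F$ in $U_a$ is stable under ${\rm ad}\,J_a$. This derivation preserves the finite-dimensional subspaces of bounded degree, so the annihilator is also stable under its exponential. We have
\be
e^{t\,{\rm ad}J_a}K_a=\alpha^2K_a+2\alpha\beta D_a+\beta^2P_a,\qquad \alpha=\cos\Omega_at,\quad \beta=\Omega_a^{-1}\sin\Omega_at .
\ee
Therefore
\be\label{nil}
(\alpha^2K_a+2\alpha\beta D_a+\beta^2P_a)^{n+1}\cdot F=0
\ee
for infinitely many ratios $\beta/\alpha$. The left side is a homogeneous polynomial in $\alpha,\beta$, so \eqref{nil} holds for all complex $\alpha,\beta$. In other words, the $(n+1)$-th power of every nilpotent element of $sl(2,\mathbb{C})$ annihilates $F$.

The span $\mathcal{N}$ of these powers is invariant under the adjoint action. Thus $U_a\mathcal{N}=\mathcal{N}U_a$ is a two-sided ideal, and it annihilates $F$. The nilpotent elements $K_a$, $P_a$ and $K_a+2D_a+P_a$ form a basis of $sl(2)$. By the Poincar\'e-Birkhoff-Witt theorem, $U_a$ is spanned modulo this ideal by the ordered monomials in them with exponents at most $n$. Different $U_a$ commute, so $U_1\cdots U_N\cdot F$ is finite-dimensional.

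{\sl Step 2: the highest vectors.}
A finite-dimensional representation of $sl(2)^N$ is generated by its highest vectors. These are the nonzero $F'$ satisfying
\be
\{K_a,F'\}=0,\qquad \{D_a,F'\}=j_aF',\qquad P_a^{j_a+1}\cdot F'=0,\qquad j_a=0,1,2,\dots
\ee
The first condition says that $F'$ does not contain $p_a$. The second then gives $F'=x_1^{j_1}\cdots x_N^{j_N}\Phi$ with $\Phi$ angular. Fixing $a$ and dropping this index, we can write the third as
\be\label{key}
P^{j+1}\cdot(x^j\Phi)=0 .
\ee
Below, $\mathcal{S}_j$ denotes the set $\{j,j-2,\dots,-j\}$.

{\sl Step 3: for $g\ne0$, equation \eqref{key} forces $j$ to be even and $\{\ell^2,\Phi\}=0$.}
Classically, \eqref{key} says that $x^j\Phi$ is a polynomial of degree at most $j$ in the time $t$ of the flow of $P$. Start this flow at $x=1$, $p=0$ and any point of $\mathcal{Y}$ with $\ell>0$. Then $x^2=1+4\lambda t^2$, that is, $x=1/\cos\theta$ with $\tan\theta=2\sqrt\lambda\,t$. The angular point moves along the flow of $\ell$ by
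\be
\phi=\int_0^t\frac{2\ell\,dt}{x^2}=\frac{\ell\,\theta}{\sqrt\lambda}.
\ee
So $\Phi$ equals $\cos^j\theta$ times a polynomial of degree at most $j$ in $\tan\theta$, which is a linear combination of $e^{\imath\kappa\theta}$ with $\kappa\in\mathcal{S}_j$. The starting point was arbitrary, and hence $\prod_\kappa(\ell\partial_\phi-\imath\kappa\sqrt\lambda)\Phi=0$ wherever $\ell>0$. For the Fourier components $\Phi_m$ of $\Phi$ along the periodic flow of $\ell$, this reads
\be\label{resC}
\prod_{\kappa\in\mathcal{S}_j}\Big(m\ell-\kappa\sqrt{\ell^2+4g^2}\Big)\,\Phi_m=0 .
\ee
For $g\ne0$ the function $\ell/\sqrt{\ell^2+4g^2}$ is strictly increasing. If $m\neq0$, the prefactor therefore vanishes only on finitely many level sets of $\ell$, and (C) gives $\Phi_m=0$. Thus $\Phi=\Phi_0$ commutes with $\ell^2$. For $m=0$, equation \eqref{resC} requires $0\in\mathcal{S}_j$, so $j$ is even.

Quantum-mechanically, let $\chi$ be a joint eigenfunction of the $\ell_b^2$, with $\ell^2\chi=l^2\chi$ and $l\ge0$. Put $\nu(l)=\sqrt{l^2+4g^2}$. For any angular wave function $\psi$ we have $P(x^\mu\psi)=x^{\mu-2}(\lambda-\mu^2)\psi$. In particular $P(x^{\nu(l)}\chi)=0$. When the operator \eqref{key} is applied to $x^{\nu(l)}\chi$, only the term with all factors $P$ on the left survives, and it gives
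\be\label{resQ}
\prod_{\kappa\in\mathcal{S}_j}\Big(\lambda-(\nu(l)+\kappa)^2\Big)\,\Phi\chi=0 .
\ee
So $\Phi\chi$ can have a component with $\ell^2=l'^2$ only if $\nu(l')=|\nu(l)+\kappa|$ for some $\kappa\in\mathcal{S}_j$. Let $\epsilon(l)=\nu(l)-l$. If $l$ is large, so is $l'$, and $\epsilon(l')-\epsilon(l)=\kappa+l-l'$ is an integer. For $g\neq0$ the function $\epsilon$ decreases strictly to zero. Hence $l'=l$ and $\kappa=0$ as soon as $l$ exceeds some $l_*$.

Put $\Psi=[\ell^2,\Phi]$ for even $j$ and $\Psi=\Phi$ for odd $j$. We have shown that $\Psi\prod_{l=0}^{l_*}(\ell^2-l^2)$ annihilates all joint eigenfunctions. Their span is dense by ellipticity, so this operator vanishes. Taking principal symbols and using (Q), we get $\Psi=0$. This excludes odd $j$ and completes Step 3.

Every highest vector is therefore of the form $\prod_aK_a^{j_a/2}\,\Phi$ with $\Phi\in\mathcal{C}$. The algebra generated by $\mathcal{C}$ and $K_a,D_a,P_a$ contains these vectors and is stable under $sl(2)^N$, so it contains $F$. Theorem 1 is proved.

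It matters that $\ell$ is dynamical. For the quantum system \eqref{SWR}, $\lambda$ is the number $\nu^2=g^2+1/4$, and \eqref{resQ} becomes $\prod_\kappa\kappa(2\nu+\kappa)=0$. This admits odd $j$ exactly when $2\nu$ is an odd integer, in agreement with \cite{gravel}. In our setting the condition has to hold for arbitrarily large $l$, which removes such exceptional couplings.

\section{$\mathbb{C}^N$-Smorodinsky-Winternitz system}

We return to \eqref{Ham} and assume $\Omega_a^2=\omega_a^2+B_a^2/4>0$. Canonical pairs $(x_a,p_a)$ and $(\varphi_a,L_a)$ are defined by
\be\label{polar}
z^a=\frac{x_ae^{\imath\varphi_a}}{\sqrt2},\qquad
\Pi_a\equiv\pi_a+\frac{\imath B_a}{2}\bar z^a=\frac{e^{-\imath\varphi_a}}{\sqrt2}\Big(p_a-\frac{\imath L_a}{x_a}\Big)\;:\qquad I_a=J_a+\frac{B_a}{2}L_a .
\ee
This is \eqref{Hgen} with $Y=T^N$, $\ell_a^2=L_a^2$ and $h=\frac12\sum_aB_aL_a$. The same holds in quantum mechanics, with $\pi_a\bar\pi_a$ ordered symmetrically. Conditions (C) and (Q) are evident.

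We attach one {\sl mode} to each plane with $g_a\neq0$, and two modes to each plane with $g_a=0$:
\be\label{modes}
\begin{array}{lll}
g_a\neq0:\quad & A_a=\frac12(P_a-\Omega_a^2K_a)+\imath\Omega_aD_a,\qquad & \{\mathcal{H},A_a\}=2\imath\Omega_aA_a,\\[2mm]
g_a=0: & b_a^\pm=\bar\Pi_a\pm\imath\Omega_az^a, & \{\mathcal{H},b_a^\pm\}=\imath\big(\frac12B_a\pm\Omega_a\big)b_a^\pm .
\end{array}
\ee
Their frequencies are $2\Omega_a$ and $\frac12B_a\pm\Omega_a$. The conjugate modes have the opposite frequencies, while $L_a$ and $J_a$ have frequency zero. Let $k$ be the number of nonzero $g_a$, and let $\rho$ be the dimension over $\mathbb{Q}$ of the span of the $2N-k$ frequencies.

\begin{theorem}
(i) The full symmetry algebra of \eqref{Ham}, classical or quantum, is spanned by the monomials of total frequency zero in $L_a$, $J_a$, the modes \eqref{modes} and their conjugates.

(ii) The classical system has exactly $4N-k-\rho$ functionally independent polynomial integrals. This number does not increase if arbitrary $C^1$ integrals are admitted.
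\end{theorem}

To prove (i), take a highest vector from Step 2 and expand $\Phi=\sum_me^{\imath m\cdot\varphi}c_m(L)$, where the $c_m$ are polynomials. If $g_a\neq0$, then $j_a$ is even and $\Phi$ commutes with $L_a^2$, so only $m_a=0$ occurs.

If $g_a=0$, only $m_a\in\mathcal{S}_{j_a}$ occurs. Classically this is \eqref{resC}. In the quantum case, \eqref{resQ} with $\chi=e^{\imath\mu\cdot\varphi}$ shows that for $m_a\notin\mathcal{S}_{j_a}$ the polynomial $c_m(\mu)$ vanishes at all integer points with large $\mu_a$, and hence identically. For $m_a\in\mathcal{S}_{j_a}$ the factor $x_a^{j_a}e^{\imath m_a\varphi_a}$ is a monomial in $z^a,\bar z^a$.

Thus all highest vectors lie in the algebra generated by $L_a,K_a,D_a,P_a$ for $g_a\ne0$ and by $z^a,\bar z^a,\Pi_a,\bar\Pi_a$ for $g_a=0$. This algebra is stable under $sl(2)^N$, so it contains every integral. Its generators are linear combinations of the quantities listed in (i). Each monomial in those quantities is an eigenvector of $\{\mathcal{H},\cdot\}$, with eigenvalue $\imath$ times its total frequency. This proves (i).

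For (ii), consider the dense set where no mode vanishes. Since $\{A_a,\bar A_a\}=-4\imath\Omega_aJ_a\neq0$, the moduli and phases of the modes, together with $L_a,\varphi_a$ for $g_a\ne0$, are local coordinates there. The $k$ momenta $L_a$ and the $2N-k$ squared moduli are commuting integrals. The integer relations among the frequencies form a lattice of rank $2N-k-\rho$, and a basis of it gives that many conserved monomials with independent phases. In total we have $4N-k-\rho$ independent integrals.

It remains to show that there are no more. For $g_a\ne0$ we have $\Omega_a^2x_a^2=J_a-{\rm Re}\,A_a$ and $|A_a|^2=J_a^2-\Omega_a^2\lambda_a$, so the averages over one radial period $\pi/\Omega_a$ are
\be\label{aver}
\langle x_a^{-2}\rangle=\frac{\Omega_a}{\sqrt{\lambda_a}},\qquad
\langle\dot\varphi_a\rangle=\frac{B_a}{2}+\frac{\Omega_aL_a}{\sqrt{L_a^2+4g_a^2}} .
\ee
The frequencies on a Liouville torus are those of the modes and the $k$ numbers $\langle\dot\varphi_a\rangle$. Each of the latter is strictly increasing in its own $L_a$. For a dense set of tori the frequencies therefore span a space of dimension $k+\rho$ over $\mathbb{Q}$, and by Kronecker's theorem each trajectory is dense in a torus of that dimension. Every $C^1$ integral is constant on such a torus. So any family of integrals has rank at most $4N-k-\rho$ on a dense set, and by semicontinuity everywhere. Theorem 2 is proved.

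In particular, the $3N-1$ integrals survive in unequal magnetic fields whenever the $\Omega_a$ are commensurate. If instead $B_a=B$, $\Omega_a=\Omega$ and $k<N$, the number is $4N-k-1$ for rational $B/\Omega$ and $4N-k-2$ otherwise.

We now specialize to the system of \cite{shm}, with $B_a=B$, $\Omega_a=\Omega$ and all $g_a\ne0$. Here $k=N$ and $\rho=1$. The monomials of frequency zero are products of $L_a$, $J_a$ and $W_{ab}=A_a\bar A_b$. For $a\ne b$ define
\be\label{M}
M_{ab}=\frac14(K_aP_b+P_aK_b-2D_aD_b)=\frac14\Big[(x_ap_b-x_bp_a)^2+\lambda_a\frac{x_b^2}{x_a^2}+\lambda_b\frac{x_a^2}{x_b^2}\Big].
\ee
By \eqref{polar}, the hidden integrals of \cite{shm} are
\be
I_{ab}=|\Pi_az^b-\bar\Pi_b\bar z^a|^2+g_a^2\frac{x_b^2}{x_a^2}+g_b^2\frac{x_a^2}{x_b^2}=M_{ab}+\frac12L_aL_b .
\ee
The real part of $W_{ab}$ follows from \eqref{modes}, and the imaginary part from $\{J_a,W_{ab}\}=2\imath\Omega W_{ab}$:
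\be\label{W}
W_{aa}=J_a^2-\Omega^2\lambda_a,\qquad W_{ab}=J_aJ_b-2\Omega^2M_{ab}+\imath\Omega\{J_a,M_{ab}\}\quad(a\neq b).
\ee
{\sl Hence every polynomial constant of motion is a polynomial in $L_a$, $I_a$, $I_{ab}$ and $\{I_a,I_{ab}\}$, and the number $3N-1$ cannot be improved.}

The $L_a$ are central and the $J_a$ commute. The remaining brackets and relations are
\be\label{relC}
\begin{gathered}
\{J_a,W_{bc}\}=2\imath\Omega(\delta_{ab}-\delta_{ac})W_{bc},\qquad
\{W_{ab},W_{cd}\}=4\imath\Omega(\delta_{bc}J_bW_{ad}-\delta_{ad}J_aW_{cb}),\\
W_{ab}W_{cd}=W_{ad}W_{cb},\qquad W_{aa}=J_a^2-\Omega^2(L_a^2+4g_a^2).
\end{gathered}
\ee
These relations are complete. Indeed, modulo the first relation in the second line, a product of $W$'s depends only on the multisets of its first and second indices. An index common to both produces a factor $W_{aa}$, which the last relation removes. Every element thus reduces to a combination of the monomials
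\be\label{basis}
\prod_aL_a^{\alpha_a}J_a^{\beta_a}\prod_aA_a^{m_a}\bar A_a^{m'_a},\qquad \sum_am_a=\sum_am'_a,\qquad m_am'_a=0 .
\ee
They are linearly independent, because $L_a$, $J_a$ and $\arg A_a$ are functionally independent.

\subsection*{Quantization}

For $a\ne b$ there is no ordering ambiguity in the first expression \eqref{M} or in $W_{ab}$, and the second formula \eqref{W} remains valid. The quantum Casimir is $\frac12(K_aP_a+P_aK_a)-D_a^2=\lambda_a-1$, which gives
\be\label{f}
\bar A_aA_a=f_a^+,\qquad A_a\bar A_a=f_a^-,\qquad f_a^\pm=(J_a\pm\Omega)^2-\Omega^2\lambda_a .
\ee
Together with $[J_a,A_a]=2\Omega A_a$, this brings any monomial of frequency zero to the form \eqref{basis}. {\sl By Theorem 2, every differential operator commuting with $\mathcal{H}$ is therefore a noncommutative polynomial in $L_a$, $I_a$ and $M_{ab}$.}

As generators we take the central $L_a$, the commuting $J_a$, and the $W_{ab}$ with $a\neq b$. They satisfy
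\be\label{relQ}
\begin{gathered}
{}[J_a,W_{bc}]=2\Omega(\delta_{ab}-\delta_{ac})W_{bc},\qquad
W_{ab}W_{cd}=W_{cd}W_{ab}=W_{ad}W_{cb}\quad(a\neq d,\ b\ne c),\\
W_{ab}W_{ba}=f_a^-f_b^+,\qquad W_{ab}W_{bc}=f_b^+W_{ac},\qquad W_{bc}W_{ab}=f_b^-W_{ac}\quad(a\neq c).
\end{gathered}
\ee
These relations are also complete. The first one moves all $J$'s to the left. Call two factors $W$ of a word linked if the first index of one is the second index of the other. The members of a closest linked pair commute with the factors between them, so they can be made adjacent, and then the second line shortens the word. A word with no linked pairs depends only on its two multisets of indices. So we again arrive at \eqref{basis}.

Monomials \eqref{basis} with different $m-m'$ have different eigenvalues under the ${\rm ad}\,J_a$. For fixed $m-m'$ they are independent because the principal symbols of $L_a$ and $J_a$ are algebraically independent. Hence \eqref{basis} is a basis of the full quantum symmetry algebra.

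\section{Hopf reduction and the Cayley plane}

Let $\mathbb{K}=\mathbb{C},\mathbb{H},\mathbb{O}$ have real dimension $d=2,4,8$, with $N=2$ in the last case. Indices now run over $0,\dots,N$. The space $\mathbb{KP}^N$ consists of the Hermitian matrices $X$ over $\mathbb{K}$ with $X^2=X$ and ${\rm tr}X=1$, and its metric is $ds^2=\frac12\sum_{a,b}|dX_{ab}|^2$. On the domain where all $X_{aa}>0$ we consider
\be\label{Ros}
\mathcal{H}_{Ros}=\frac12|\pi|^2+\sum_{a=0}^N\frac{2g_a^2}{X_{aa}},\qquad g_a\neq0,
\ee
where $\pi$ is the kinetic momentum. On $\mathbb{CP}^N$ the particle moves in a constant magnetic field, and \eqref{Ros} is the system of \cite{ins} up to normalization. On $\mathbb{HP}^N$ it carries an isospin of length $s>0$ and moves in the instanton field. On $\mathbb{OP}^2$ there is no gauge field. The phase spaces have dimensions $4N$, $8N+2$ and $32$.

The variables $x_a=\sqrt{X_{aa}}$ range over the positive part of the unit sphere $S^N$. We first show that in all three cases
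\be\label{form}
2\mathcal{H}_{Ros}=p_S^2+\sum_{a=0}^N\frac{\ell_a^2+4g_a^2}{x_a^2}+{\rm const},
\ee
where $p_S$ is the momentum on $S^N$ and the $\ell_a^2$ are commuting angular observables obeying (C) and (Q).

\subsection*{Complex and quaternionic projective spaces}

Write $X_{ab}=q_a\bar q_b$ and $q_a=x_aw_a$, where $w_a$ belongs to $G=U(1)$ or $Sp(1)$. Let $w_a\xi_a$, with $\xi_a\in{\rm Im}\,\mathbb{K}$, be the momentum conjugate to $w_a$. Twice the kinetic energy on the sphere $\sum_a|q_a|^2=1$ is $p_S^2+\sum_a|\xi_a|^2/x_a^2$.

The magnetic and instanton fields are the natural connections of the Hopf bundles (cf.\ \cite{ins,bkny}). They arise when we reduce by $w_a\to w_a\gamma$, $\gamma\in G$, at $\sum_a\xi_a=\imath s$ for $\mathbb{C}$ and at $|\sum_a\xi_a|=s$ for $\mathbb{H}$. Twice the kinetic energy then becomes $|\pi|^2+s^2$. This gives \eqref{form} with $Y=G^{N+1}/G$ and $\ell_a=|\xi_a|$. The flows $w_a\to w_a\exp(\phi\,\xi_a/|\xi_a|)$ of the $\ell_a$ commute and are $2\pi$-periodic. Each $\ell_a^2$ is a nonconstant analytic function, so (C) holds.

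The wave functions are the functions on the sphere that take values in an irreducible representation $V$ of $G$ and are equivariant. Let $\Delta_a$ be the Laplacian in $w_a\in S^{d-1}$, and put
\be\label{ellQ}
\ell_a^2=-\Delta_a+\delta^2,\qquad \delta=\frac d2-1 .
\ee
Its eigenvalues are $l(l+d-2)+\delta^2=(l+\delta)^2$, so (Q) holds.

\subsection*{The Cayley plane}

A point of $\mathbb{OP}^2$ with all $X_{aa}>0$ is uniquely written as $X_{ab}=q_a\bar q_b$, where $q=(x_0,x_1w_1,x_2w_2)$ and $w_1,w_2$ are unit octonions \cite{oct}. Thus $Y=S^7\times S^7$. Put $\theta_1=dw_1\,\bar w_2$ and $\theta_2=-w_1\,d\bar w_2$. Multiplication by a unit octonion is orthogonal, so these forms map the tangent spaces of the two spheres isometrically onto the same space $(w_1\bar w_2)^\perp\simeq\mathbb{R}^7$. With $u_a=x_a^2$ and $\sum_au_a=1$, the metric is
\be
ds^2=\sum_adx_a^2+u_0u_1|\theta_1|^2+u_0u_2|\theta_2|^2+u_1u_2|\theta_1-\theta_2|^2
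=\sum_adx_a^2+\sum_{i,j=1}^2(u_i\delta_{ij}-u_iu_j)\,\theta_i\cdot\theta_j .
\ee
The $2\times2$ matrix here has determinant $u_0u_1u_2$ and inverse $\delta_{ij}/u_i+1/u_0$. If $\xi_1,\xi_2\in\mathbb{R}^7$ are the momenta dual to $\theta_1,\theta_2$, we obtain \eqref{form} with
\be
\ell_1=|\xi_1|,\qquad \ell_2=|\xi_2|,\qquad \ell_0=|\xi_1+\xi_2| .
\ee
The functions $\ell_1$ and $\ell_2$ generate the unit-speed geodesic flows of the two spheres, which commute and are $2\pi$-periodic.

To treat $\ell_0$, note that a permutation of the indices of $X$ is an isometry. It permutes the $x_a$ and acts separately on the unit octonions $X_{ab}/|X_{ab}|$, that is, on $Y$. Since the functions $1/u_a$ are linearly independent, it also permutes the $\ell_a^2$. Any pair of the $\ell_a$ is therefore equivalent to $(\ell_1,\ell_2)$. So all three commute and obey (C).

The volume element is $(x_0x_1x_2)^7$ times the product of the round measures. The Laplacian is thus the sum of the Laplacian on $S^2$ with this weight and $\sum_a\Delta_a/x_a^2$, where the $\Delta_a$ act on $Y$. Here $\Delta_1,\Delta_2$ are the Laplacians of the two spheres, and the permutations again interchange the three $\Delta_a$. Hence the operators \eqref{ellQ} with $\delta=3$ commute and obey (Q).

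\subsection*{Constants of motion}

We keep the notation \eqref{KDP} and \eqref{M}. For $\mathbb{C}$ we write $\xi_a=\imath L_a$, and for $\mathbb{H}$ we introduce the $Sp(1)^{N+1}$ Noether charges $\zeta_a=w_a\xi_a\bar w_a$.

\begin{theorem}
(i) The full symmetry algebra of \eqref{Ros}, classical or quantum, consists of the polynomials in $M_{ab}$ and $\{M_{ab},M_{bc}\}$ with coefficients in $\mathcal{C}$.

(ii) For $\mathbb{CP}^N$ the algebra $\mathcal{C}$ is generated by the $L_a$. For $\mathbb{HP}^N$ it is generated by the components of the $\zeta_a$, the scalar products $\xi_a\cdot\xi_b$ and the triple products $\xi_a\cdot(\xi_b\times\xi_c)$.

(iii) The number of functionally independent polynomial integrals is exactly $3N-1$ on $\mathbb{CP}^N$, $7N$ on $\mathbb{HP}^N$ and $28$ on $\mathbb{OP}^2$. It does not increase if arbitrary $C^1$ integrals are admitted.
\end{theorem}

{\sl Proof of (i).} Drop the constraint on $r^2=\sum_ax_a^2$, and let $K,D,P$ be the sums of $K_a,D_a,P_a$ over $a$. By \eqref{form},
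\be\label{cone}
K=r^2,\qquad D=rp_r,\qquad P=p_r^2+\frac{2\mathcal{H}_{Ros}+{\rm const}}{r^2}.
\ee
The same separation holds for operators, since conjugation by $\prod_ax_a^\delta$ turns $-\partial_a^2-(d-1)x_a^{-1}\partial_a+(4g_a^2-\Delta_a)/x_a^2$ into $P_a$. An observable commutes with $K$ and $D$ exactly when it involves neither $r$ nor $p_r$. So the integrals of \eqref{Ros} are precisely the observables that commute with $K$, $D$ and $P$.

Such an observable commutes with $\frac12(P+K)$, and Theorem 1 applies. It is therefore the image of an element of $\mathcal{C}\otimes S(\mathfrak g)$, or of $\mathcal{C}\otimes U(\mathfrak g)$ in the quantum case, where $\mathfrak g=sl(2)^{N+1}$. The diagonal $sl(2)$ acts completely reducibly on these algebras, so this element can be chosen invariant.

By the first fundamental theorem for $SO(3)$ \cite{weyl}, the invariant polynomials in the vectors $v_a=(K_a,D_a,P_a)$ are generated by their scalar products and determinants. The scalar products are $\lambda_a\in\mathcal{C}$ and $2M_{ab}$, and \eqref{sl2} gives $\det(v_a,v_b,v_c)=4\{M_{ab},M_{bc}\}$ for distinct indices. The statement for $U(\mathfrak g)$ follows by induction on the degree. Conversely, all these quantities commute with $K,D,P$.

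{\sl Proof of (ii).} For $\mathbb{CP}^N$ we have $Y=T^N$, and the Fourier expansion of Section 3 applies. For $\mathbb{HP}^N$, a classical $\Phi\in\mathcal{C}$ is a $G$-invariant function of $w\in G^{N+1}$ and $\xi\in Z$, where $Z$ is the quadric $|\sum_a\xi_a|^2=s^2$. It is polynomial in $\xi$ and invariant under each flow $w_a\to w_ae^{t\xi_a}$.

Expand $\Phi$ by the Peter-Weyl theorem. The term with spins $(k_0,\dots,k_N)$ is a sum of components of vectors $\mathcal{D}(w)c(\xi)$, where $\mathcal{D}$ is the representation with these spins and $c$ is a polynomial vector. Invariance under the flows means that $c(\xi)$ has zero spin projection on $\xi_a$ in the $a$-th factor. Hence the $k_a$ are integers, and
\be\label{harm}
c(\xi)=f(\xi)\bigotimes_aY_{k_a}(\xi_a),\qquad \mathcal{D}(w)c(\xi)=f(\xi)\bigotimes_aY_{k_a}(\zeta_a),
\ee
where $Y_k(\xi)$ is the traceless part of $\xi^{\otimes k}$ and $f$ is rational.

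The first identity extends to the complexification of $Z$, which is smooth and irreducible. The contraction of $Y_k(\xi)$ with $\eta^{\otimes k}$, for a null vector $\eta$, is $(\eta\cdot\xi)^k$. So $Y_k(\xi)\neq0$ for every complex $\xi\ne0$, and $f$ is regular outside the sets $\xi_a=0$. These have codimension three, and therefore $f$ is a polynomial. Degrees add on $Z$, because the leading form $|\sum_a\xi_a|^2$ of its equation is irreducible. Thus $\sum_ak_a\le\deg\Phi$ and the expansion is finite. By \eqref{harm}, $\Phi$ is a polynomial in $\zeta$ and $\xi$. Averaging over $G$, which fixes the $\zeta_a$ and rotates the $\xi_a$, and using \cite{weyl} once more, we get the stated generators.

In the quantum case, lift $\Phi$ to an equivariant operator of the same order on $V$-valued functions on $G^{N+1}$. The commutator with $\ell_a^2$ annihilates equivariant functions, so its leading symbol vanishes on the linear space $\sum_a\xi_a=0$. On that space the ${\rm End}\,V$-valued principal symbol of $\Phi$ is therefore invariant under the flows. The preceding argument, with this linear space in place of $Z$, shows that the symbol is an equivariant polynomial in $\zeta$ and $\xi$. Its symmetric ordering belongs to $\mathcal{C}$, and subtracting it lowers the order of $\Phi$. By induction, $\Phi$ is an invariant polynomial in $\zeta$, $\xi$ and the isospin matrices $\sigma$, which generate ${\rm End}\,V$. Such polynomials are generated by the $\zeta_a$ and the scalar products, since the triple products are commutators of the latter. Finally, $\xi_a\cdot\sigma=-\sum_b\xi_a\cdot\xi_b$ on equivariant functions.

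{\sl Proof of (iii).} We begin with the lower bound. At a fixed point of $\mathcal{Y}$, the $v_a$ run independently over the hyperboloids $K_aP_a-D_a^2=\lambda_a$, $K_a>0$. The $M_{ab}$ thus measure the mutual distances of $N+1$ points in the hyperbolic plane. The $2N-1$ functions $M_{01},M_{0a},M_{1a}$ with $a\ge2$ are therefore independent of each other and of all angular observables. The algebra $\mathcal{C}$ supplies the rest.
\begin{itemize}
\item For $\mathbb{CP}^N$ it contains the $N$ independent momenta $L_1,\dots,L_N$.
\item For $\mathbb{HP}^N$ the Gram matrix of the $\xi_a$ has $3N-1$ independent entries on $Z$. At fixed $\xi$ the $w_a$ rotate the $\zeta_a$ independently, which adds $2N+2$ functions. This makes $5N+1$.
\item For $\mathbb{OP}^2$ we use the following standard facts \cite{oct}. The group $Spin(8)$ acts by isometries that fix the $X_{aa}$, and it is transitive on $S^7\times S^7$ with stabilizer $G_2$. The stabilizer in $G_2$ of two independent vectors in $\mathbb{R}^7$ is $SU(2)$. So the Noether charges of $Spin(8)$ belong to $\mathcal{C}$, and their rank, which is the dimension of a generic orbit in $T^*Y$, equals $28-3=25$.
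\end{itemize}
Adding $2N-1$ gives $3N-1$, $7N$ and $28$.

For the upper bound, note that a torus $T^\tau$ acts on a dense open subset of $\mathcal{Y}$. Its generators $\mathcal{I}$ are $L_1,\dots,L_N$ for $\mathbb{C}$, so that $\tau=N$, and $\ell_0,\dots,\ell_N$ for $\mathbb{H}$ and $\mathbb{O}$, so that $\tau=N+1$. The $\ell_a$ are independent: for $\mathbb{H}$ they are sides of a polygon whose remaining side is $s>0$, and for $\mathbb{O}$ they are the sides of a triangle.

By \eqref{cone}, a $C^1$ integral $F$ of \eqref{Ros} is invariant under the flow of $\frac12(P+K)$. After time $\pi$ this flow restores all $x_a,p_a$. By the first formula \eqref{aver}, it acts on $\mathcal{Y}$ as the element $\pi\,\partial\Sigma/\partial\mathcal{I}$ of $T^\tau$, where $\Sigma=\sum_a\sqrt{\ell_a^2+4g_a^2}$. The Hessian of $\Sigma$ in $\mathcal{I}$ is positive definite, so for a dense set of points this element generates a dense subgroup of $T^\tau$. By continuity $F$ is invariant under the whole torus. Thus all integrals commute with the $\tau+1$ independent functions $\mathcal{I}$ and $\mathcal{H}_{Ros}$. Their number is at most the dimension of the phase space minus $\tau+1$, which is again $3N-1$, $7N$ and $28$. Theorem 3 is proved.

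The same structure gives the spectrum. On a joint eigenspace of the $\ell_a^2$, with regular boundary conditions, the $a$-th copy of $sl(2)$ acts in the discrete series with lowest weight $\sqrt{\lambda_a}+1$. The tensor product has lowest weights $\sum_a(\sqrt{\lambda_a}+1)+2n$, and $2\mathcal{H}_{Ros}$ is the total Casimir up to a constant. Hence
\be
E=\frac12\Big(2n+N+\sum_{a=0}^N\sqrt{(l_a+\delta)^2+4g_a^2}\Big)^2+{\rm const},\qquad n=0,1,2,\dots,
\ee
where the numbers $(l_a+\delta)^2$ run over the joint spectrum of the $\ell_a^2$. For $\mathbb{CP}^N$ this agrees with \cite{ins}.

\section{Discussion and outlook}

We have found the full symmetry algebra of the $\mathbb{C}^N$-Smorodinsky-Winternitz system in a constant magnetic field, at all orders and with no assumption on the coefficients beyond smoothness away from the hyperplanes $z^a=0$. For nonzero couplings, the integrals of \cite{shm} and \cite{ins} generate all the others, both classically and quantum-mechanically. The superintegrable system on $\mathbb{HP}^N$ anticipated in \cite{shm} exists, and so does its counterpart on the Cayley plane.

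Some questions are not settled here. For $\mathbb{OP}^2$ we have a maximal functionally independent set in the angular algebra $\mathcal{C}$, but not a set of generators. We have not treated the hyperbolic spaces, or flat $\mathbb{H}^N$ with an instanton field. Nor does our proof give completeness for the generalized MICZ-Kepler systems of \cite{shm,kmns}, because the Kustaanheimo-Stiefel transformation relates only individual energy surfaces.

Step 1 of Section 2 uses only the conformal algebra and the oscillator potential, so it applies to the Calogero-oscillator models as well. There, however, only one copy of $sl(2)$ is available, and the classification of the highest vectors becomes the main problem.

\end{document}
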